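\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Library Design in Combinatorial Chemistry by Tracking Phase Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A library design protocol is given that converges exponentially on discontinuous, piecewise smooth figures of merit. If the optimum lies on $k$ unknown phase boundaries, which may be curved, each round of $m$ samples after a finite start-up divides the error by $(1-o(1))\,m/k$. No protocol can guarantee a factor larger than $\mathrm{e}(m/k+1)$. The result applies to almost every realization of the Random Phase Volume Model, on which Monte Carlo and parallel tempering with fixed move sizes are shown to converge no faster than a power law.
\end{abstract}

\maketitle

\section{Introduction}

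A combinatorial search for a new material proceeds in rounds. A library of samples is made, the figure of merit of each sample is measured, and the results guide the design of the next library. The search is hard because the figure of merit jumps between phases, and the best sample of a phase may lie on the very edge of that phase.

Falcioni and Deem \cite{FD} proposed redesigning libraries by Monte Carlo. In simulations of their Random Phase Volume Model, this outperformed one-pass designs, and parallel tempering did best. Deem \cite{Deem} then asked how the distance from the optimum scales with the number of samples, and how those samples should be staged.

Much current work uses Bayesian optimization \cite{WO}, including variants that explore unknown boundaries \cite{Tian}. The known exponential rates for Bayesian and optimistic optimization \cite{dF,Munos,BGV} assume that values near the optimizer are close to the optimal value, which fails at a jump. Analyses of the number of rounds \cite{LS,Loginov} likewise treat smooth functions. Direct search has convergence theorems for discontinuous functions, but they give no rate \cite{VC,ABB}. The closest results are those of Hashimoto, Yadlowsky, and Duchi \cite{HYD}, who obtain linear convergence when accurate classifiers of the level sets are available, and of Goldberg and Marmolejo-Coss\'{\i}o \cite{GM}, who map convex phases from phase labels with polylogarithmically many queries. To our knowledge, the best attainable gain per round at a discontinuous optimum has been determined only in one dimension, where it is the classical problem of parallel search \cite{GalM}.

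Here we determine this gain in any dimension, to within a factor of $\mathrm{e}$ for large libraries. The protocol that attains it needs no phase labels, no convexity, and no functional form for the figure of merit. Section II describes the protocol. Section III defines the landscapes to which it applies and shows that they include the Random Phase Volume Model. Section IV proves the rate, the bounds on all other protocols, and the comparison with Monte Carlo. Section V concludes.

\section{Searching the Space of Variables along Phase Boundaries}

A sample $u=(x,z)$ consists of $d$ mole fractions $x$ and $b$ non-composition variables $z\in[-1,1]^b$. The allowed samples form a polytope $\Omega$, whose defining inequalities $\ell_i\ge0$ we call \emph{walls}. The figure of merit is $E(u)$, with supremum $E^*$. A protocol measures $E$ at up to $m$ points in each of $R$ rounds and then names a point $\hat u\in\Omega$. It may be randomized, and computation is free. Its error is $\varepsilon=E^*-E(\hat u)$.

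Suppose that $k$ phase boundaries, and possibly some walls, pass through the optimum. They intersect in a surface of dimension $p$, which we call the \emph{ridge}. An error across the ridge costs figure of merit at first order, whereas an error along it costs only at second order. The protocol therefore spends almost all of its samples on $k$ line searches across the ridge. Its parameters are a grid spacing $\zeta$, with $1/\zeta$ an integer, and a target gain $\rho>1$. We write
\[
r=\zeta^{1/3},\qquad N=\lfloor\rho\rfloor,\qquad N'=\lfloor2\rho^{3/4}\rfloor .
\]

\emph{The survey.} Measure $E$ on the grid where all $x_i$ and all $(z_i+1)/2$ are multiples of $\zeta$, using as many rounds as needed. Let $u_0$ be the best grid point. Let $F$ be the face of $\Omega$ cut out by the walls within distance $r$ of $u_0$. All later samples are taken in $F$, with the origin at the projection of $u_0$ onto the plane of $F$. Call a sample \emph{high} if its value exceeds $E(u_0)-r^{1/2}$, and \emph{low} otherwise.

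Choose a smallest set of unit vectors $\nu_j$ parallel to $F$ such that every grid point $u\in F$ with $|u|\le r$ is
\begin{equation}
\text{high if }\min_j\nu_j\cdot u>r^{5/4},\qquad
\text{low if }\min_j\nu_j\cdot u<-r^{5/4}.
\label{fit}
\end{equation}
The minimum over an empty set is $+\infty$. The number of vectors is the estimate of $k$, and $\dim F-k$ is the estimate of $p$. Use coordinates $(s,w)$ on $F$, where $s_j=\nu_j\cdot u$ and $w\in\mathbb R^p$ are orthonormal coordinates perpendicular to the $\nu_j$. The survey does not involve $\rho$, so $\rho$ can be chosen afterwards to fit the library size.

\emph{The locator.} This one-round step improves an estimate $a\in\mathbb R^k$ of the $s$ coordinates of the ridge at a given $w$. It takes a tolerance $\delta$ and an integer $n\ge1$. Its \emph{base point} is $(a+2\delta\mathbf 1,w)$, where $\mathbf 1=(1,\dots,1)$. For each $j$, measure the $n$ samples obtained from the base point by replacing $s_j$ with
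\[
a_j-\delta+\frac{2i\delta}{n+1},\qquad i=1,\dots,n .
\]
Declare the position $i=0$ low and the position $i=n+1$ high. The new estimate $a_j'$ is the midpoint of the first adjacent low--high pair.

\emph{Tracking.} Let $V\subset\mathbb R^p$ consist of $0$, the vectors $\pm\mathbf e_i$, and the vectors $\mathbf e_i+\mathbf e_j$ with $i<j$. Values at these $L=(p+1)(p+2)/2$ points determine a quadratic. If $p=0$, we take $V$ empty and $L=0$. Round $t=0,1,\dots$ uses the three scales
\begin{equation}
h_t=r\rho^{-t/4},\qquad \tau_t=r^{5/2}\rho^{-3t/4},\qquad \delta_t=r^{5/2}\rho^{-t}.
\label{scales}
\end{equation}
The state consists of a position $w_t$, a fine estimate $a_t$, and coarse estimates $a_{t,v}$ for $v\in V$. One round has four steps.
\begin{enumerate}
\item Run a fine locator at $w_t$, with estimate $a_t$, tolerance $\delta_t$, and $n=N$. Call its output $a'$.
\item In the same library, run a coarse locator at each $w_t+h_tv$, with estimate $a_{t,v}$, tolerance $\tau_t$, and $n=N'$. Also measure the base point of each coarse locator.
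\item Let $S(w)$ be the quadratic that interpolates the outputs of the coarse locators. Let $\Phi(w)$ be the quadratic that interpolates the values at their base points.
\item Let $w_{t+1}$ maximize $\Phi$, and set
\begin{equation}
a_{t+1}=a'+S(w_{t+1})-S(w_t),\qquad a_{t+1,v}=S(w_{t+1}+h_{t+1}v).
\label{update}
\end{equation}
\end{enumerate}
If $p=0$, only step 1 is performed and $a_{t+1}=a'$. The number of samples in a round is
\begin{equation}
m(\rho)=k\lfloor\rho\rfloor+L\left(1+k\lfloor2\rho^{3/4}\rfloor\right).
\label{cost}
\end{equation}

To initialize tracking, set $w_0=0$ and run the $L+1$ locators at the fixed positions $0$ and $rv$, starting from the estimate $0$ and the tolerance $r$. Repeat for $\lceil2\ln(1/r)/\ln\rho\rceil$ rounds, dividing the tolerance by $\rho^{3/4}$ each time. The outputs are $a_0$ and $a_{0,v}$. After $t$ tracking rounds, the protocol names $\hat u=(a_t+2\delta_t\mathbf 1,w_t)$. If any step cannot be carried out, it stops and names $u_0$.

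Several ingredients are classical. Block search on a line goes back to Refs.~\cite{AW,KM,GalM}, and quadratic interpolation is standard in derivative-free optimization \cite{CSV}. The separation of smooth from nonsmooth directions is the idea behind partial smoothness and $\mathcal{VU}$ methods \cite{Lewis,MS}, which use subgradient information. Here the ridge is visible only through high and low samples. The schedule (\ref{scales}) and the update (\ref{update}) allow it to be followed at a cost of lower order than that of the $k$ fine searches.

\section{Regular Landscapes and the Random Phase Volume Model}

We call $E$ \emph{regular} if there are a point $u^*\in\Omega$, a gap $\Gamma>0$, and $C^3$ functions $f,g_1,\dots,g_k$ near $u^*$, with $f(u^*)=E^*$ and $g_j(u^*)=0$, such that the following hold.
\begin{enumerate}
\item[(R1)] Near $u^*$, $E=f$ where all $g_j>0$, and $E\le E^*-\Gamma$ where some $g_j<0$. At the remaining nearby points, one of these two statements holds. Outside any neighborhood of $u^*$, the supremum of $E$ is less than $E^*$.
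\item[(R2)] The gradients at $u^*$ of the $g_j$ and of the walls through $u^*$ are linearly independent. Moreover, $-\nabla f(u^*)$ is a combination of them with strictly positive coefficients.
\item[(R3)] On the ridge, where the $g_j$ and these walls vanish, $f$ has a negative definite Hessian at $u^*$.
\end{enumerate}
Conditions (R2) and (R3) are the usual nondegeneracy conditions for a constrained maximum. Nothing else is assumed about the rest of the landscape.

Take the $g_j$, the walls through $u^*$, and coordinates along the ridge as local coordinates. By (R2), $f$ decreases at a rate bounded away from zero in each coordinate of the first two kinds. By (R3), it decreases quadratically along the ridge. With (R1), this gives a constant $c>0$ such that every $u\in\Omega$ with $E^*-E(u)<c$ is near $u^*$ and satisfies
\begin{equation}
g_j(u)\ge0\ \text{ for all }j,\qquad
E^*-E(u)\ge c\Big(\sum_jg_j(u)+|u-u^*|^2\Big).
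\label{growth}
\end{equation}

The Random Phase Volume Model \cite{FD} has $d\ge2$ and places two finite families of random sites in the plane of compositions. If the nearest sites to $x$ in the two families have indices $\alpha$ and $\gamma$, then
\begin{equation}
E(x,z)=P_\alpha(x)+Q_\gamma(z),
\label{model}
\end{equation}
with ties settled by a fixed rule. Here $P_\alpha$ and $Q_\gamma$ are random polynomials of degree $q=6$. Given the sites, they are independent nondegenerate Gaussian elements of the spaces of polynomials of degree at most $q$, on the plane of compositions and on $\mathbb R^b$ respectively. We take the sites to have a joint density, as uniformly placed sites do. The sites and the coefficients in a fixed monomial basis then have a joint density.

\begin{proposition}
\label{generic}
Almost every realization of the model is regular, with $k\le d-1$.
\end{proposition}

\begin{proof}
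The argument is of the type used by Spingarn and Rockafellar \cite{SR}. It suffices to exclude a set of parameters of Lebesgue measure zero.

The closed cell with indices $(\alpha,\gamma)$ is a polytope. It is defined by the walls, by the affine constraints
\[
|x-x_{\alpha'}|^2-|x-x_\alpha|^2\ge0\qquad(\alpha'\ne\alpha),
\]
and by the corresponding constraints for $\gamma$. Fix the sites $\alpha$ and $\gamma$. Impose any subset of the constraints as equalities, one at a time and walls first. Walls with a common point have independent normals. If a new normal depends on the earlier ones, the new hyperplane either misses their intersection or contains it. Containing a given point requires the new site to lie on a given sphere, which is a null event. Hence the constraints active at any point have independent gradients. In particular, nonempty cells have full dimension. At most $d-1$ phase constraints are active at a point, since they depend only on $x$.

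On a cell, write $f=P_\alpha+Q_\gamma=f_0+\lambda\cdot u$, and vary the linear coefficients $\lambda$ with $f_0$ fixed. The maximum of $f$ over the cell is a convex function of $\lambda$, and every maximizer is a subgradient of it. A convex function is differentiable almost everywhere, so the maximizer is unique for almost every $\lambda$.

Apply Sard's theorem to the gradient of $f_0$ along the plane of each face. For almost every $\lambda$, all critical points of $f$ on that plane are nondegenerate. This gives (R3). The Lagrange multipliers at the maximizer are nonnegative. If one vanished, the maximizer would be a critical point on a plane of dimension one higher than that of its face. The component of $\lambda$ along the larger plane would then lie in a smooth image of the smaller plane, which is a null set. This gives (R2).

Finally, the maximum over a cell is the sum of the constant terms of $P_\alpha$ and $Q_\gamma$ and a quantity that does not involve them. Different cells therefore have different maxima almost surely. The difference between the two best cells supplies $\Gamma$, and (R1) follows.
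\end{proof}

Optima on phase boundaries are not exceptional. Let $u^\circ$ lie in the relative interior of a face of a cell. Raise the constant terms of that cell, and take its nonconstant part close to $-|u-u^\circ|^2$ minus the sum of the constraints active at $u^\circ$. The optimum then lies on that face for an open set of coefficients. Thus $k\ge1$ has positive probability whenever a phase boundary crosses the simplex.

\section{Results}

We first establish the rate of the tracking protocol.

\begin{theorem}
\label{upper}
Let $E$ be regular and let $\rho>1$. There is $\zeta_0>0$ such that, for every $\zeta\le\zeta_0$, the survey returns the true $k$ and $p$, each later round uses at most $m(\rho)$ samples, and the error after $t$ tracking rounds is at most $\rho^{-t}$ for every $t\ge0$.
\end{theorem}

\begin{proof}
Implied constants depend only on $E$ and $\rho$. Terms written $o(1)$ tend to zero with $\zeta$, uniformly in $t$. Distances in the $s$ coordinates are measured in the maximum norm.

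\emph{Step 1: the survey.} Let $F^*$ be the smallest face of $\Omega$ containing $u^*$. By (R2), the gradients of the $g_j$ along $F^*$ are independent. Rescale the $g_j$ so that these gradients at $u^*$ are unit vectors $n_j$. Some direction in $F^*$ increases all the $g_j$, so some grid point within $O(\zeta)$ of $u^*$ has all $g_j>0$. Hence $E(u_0)\ge E^*-O(\zeta)$, and Eq.~(\ref{growth}) gives
\[
|u_0-u^*|=O(r^{3/2}).
\]
For small $\zeta$ it follows that $F=F^*$ and that the origin is within $O(r^{3/2})$ of $u^*$.

Within distance $O(r)$ of $u^*$, we have $f\ge E^*-O(r)$. By (R1), a sample there is high if all $g_j>0$ and low if some $g_j<0$. Also $g_j(u)=n_j\cdot u+O(r^{3/2})$ there. The vectors $n_j$ therefore satisfy Eq.~(\ref{fit}), and the survey selects at most $k$ vectors.

Take any sequence $\zeta\to0$, and pass to a subsequence along which the number of selected vectors is constant and the vectors converge. Let $C'$ be the cone on which the inner products with all the limit vectors are nonnegative. Let $C$ be the corresponding cone for the $n_j$. After division by $r$, the grid becomes dense in the unit ball and the tolerance in Eq.~(\ref{fit}) tends to zero.

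A point interior to $C$ but outside $C'$ would now produce high samples that are required to be low. Hence $C\subseteq C'$, and $C'$ has an interior. A point interior to $C'$ but outside $C$ would produce low samples that are required to be high. Hence $C'=C$. This cone has exactly $k$ facets, with normals $n_j$. For small $\zeta$, the survey therefore selects exactly $k$ vectors, and after relabeling $\nu_j=n_j+o(1)$.

The coordinates $(s,w)$ are thus uniformly nonsingular. Within $O(r)$ of $u^*$,
\[
\partial g_j/\partial s_i=\delta_{ij}+o(1),\qquad \partial g_j/\partial w=o(1).
\]
By the implicit function theorem, the ridge is a graph $s=\sigma(w)$. The functions $\sigma$ and $\phi(w)=f(\sigma(w),w)$ have uniformly bounded derivatives through third order. Write $u^*=(\sigma(w^*),w^*)$. Then $\phi(w^*)=E^*$ and $\nabla\phi(w^*)=0$, and the Hessian of $\phi$ is uniformly negative definite near $w^*$. Within $O(r)$ of $u^*$, we have $\nabla\sigma=o(1)$, and the mean value theorem gives
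\begin{equation}
\big|g_j(s,w)-(s_j-\sigma_j(w))\big|\le\eta\,|s-\sigma(w)|,\qquad \eta=o(1).
\label{flat}
\end{equation}

\emph{Step 2: the locator.} Suppose $|w-w^*|=O(r)$ and $|a-\sigma(w)|\le\delta\le r$. Every sample of the locator has $|s-\sigma(w)|\le3\delta$. It is therefore within $O(r)$ of $u^*$ and lies in $F$.

On the $j$th line, $s_i-\sigma_i\ge\delta$ for $i\ne j$. Equation (\ref{flat}) gives $g_i\ge(1-3\eta)\delta>0$ for those $i$. A low sample on this line must then have $s_j\le\sigma_j+3\eta\delta$, and a high sample must have $s_j\ge\sigma_j-3\eta\delta$. The two declared endpoints obey the same inequalities. The selected pair has spacing $2\delta/(n+1)$, so
\begin{equation}
|a'-\sigma(w)|\le\Big(\frac1{n+1}+3\eta\Big)\delta .
\label{loc}
\end{equation}
All the $g_j$ are positive at the base point, so its value is
\begin{equation}
E(a+2\delta\mathbf 1,w)=\phi(w)+O(\delta).
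\label{base}
\end{equation}

\emph{Step 3: initialization.} We claim that, for every $t$ and every $v\in V$,
\begin{equation}
|w_t-w^*|\le\delta_t^{1/2},\qquad
|a_t-\sigma(w_t)|\le\delta_t,\qquad
|a_{t,v}-\sigma(w_t+h_tv)|\le\tau_t .
\label{inv}
\end{equation}
At $t=0$, the first bound holds because $|w^*|=O(r^{3/2})$ and $\delta_0^{1/2}=r^{5/4}$. At the initial locator positions, $|\sigma|=O(r^{3/2})+o(r)\le r$, so the initial estimates are valid. Both $N+1$ and $N'+1$ exceed $\rho^{3/4}$. By Eq.~(\ref{loc}), the estimates remain valid as the tolerance is reduced. The final tolerance is at most $r^{5/2}=\delta_0=\tau_0$. This proves Eq.~(\ref{inv}) at $t=0$.

\emph{Step 4: induction.} Assume Eq.~(\ref{inv}) at time $t$. If $p=0$, the induction step is just Eq.~(\ref{loc}) with $N+1>\rho$. Let $p\ge1$, and drop the subscript $t$ from the scales. Equation (\ref{scales}) gives
\begin{equation}
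h^3=r^{1/2}\tau,\qquad \tau/h=r^{1/4}\delta^{1/2},\qquad
\tau/h^2\le r^{1/2},\qquad \delta^{1/2}\le r^{1/4}h .
\label{rel}
\end{equation}
By Eqs.~(\ref{loc}) and (\ref{base}), the data interpolated by $S$ and $\Phi$ differ from $\sigma$ and $\phi$ by $O(\tau)$. Interpolation reproduces the quadratic Taylor polynomials at $w_t$, whose remainders are $O(h^3)$. Rescaling $w-w_t$ by $h$ therefore shows that, for $|w-w_t|\le2h$,
\begin{equation}
|\nabla^i(S-\sigma)|+|\nabla^i(\Phi-\phi)|=O(\tau/h^i),\qquad i=0,1,2 .
\label{interp}
\end{equation}
By Eq.~(\ref{rel}), this ball contains $w^*$, and the Hessian of $\Phi$ is uniformly negative definite. Since $\nabla\Phi(w^*)=O(\tau/h)$,
\[
|w_{t+1}-w^*|=O(r^{1/4}\delta^{1/2})\le(\delta/\rho)^{1/2}.
\]
This is the first bound at time $t+1$. It also gives $|w_{t+1}-w_t|\le2\delta^{1/2}$, so all the points used below lie in the ball.

For the second bound, Eqs.~(\ref{update}), (\ref{loc}), and (\ref{interp}) give
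\begin{align*}
|a_{t+1}-\sigma(w_{t+1})|
&\le|a'-\sigma(w_t)|+|w_{t+1}-w_t|\,O(\tau/h)\\
&\le\Big(\frac1{N+1}+3\eta+O(r^{1/4})\Big)\delta\le\frac\delta\rho .
\end{align*}
The last step uses $N+1>\rho$.

For the third bound, put $\mu=\rho^{-1/4}\in(0,1)$ and consider the interpolation weights at the point $\mu v$. For $v=0$ there is a single weight, equal to 1. For $v=\pm\mathbf e_i$, the nonzero weights are $1-\mu^2$ and $(\mu^2\pm\mu)/2$. For $v=\mathbf e_i+\mathbf e_j$, they are $1-\mu^2$ at $0$, $\mu^2$ at $v$, $(\mu-\mu^2)/2$ at $\mathbf e_i$ and $\mathbf e_j$, and $(\mu^2-\mu)/2$ at $-\mathbf e_i$ and $-\mathbf e_j$. In each case the absolute values sum to at most $1+2(\mu-\mu^2)\le3/2$. Hence
\[
|(S-\sigma)(w_t+h_{t+1}v)|\le\frac32\Big(\frac1{N'+1}+3\eta\Big)\tau+O(h^3).
\]
Replacing $w_t$ by $w_{t+1}$ adds $O(\delta^{1/2}\tau/h)=O(r^{1/4}\tau)$. Since $N'+1>2\rho^{3/4}$, the total is at most $(3/4+o(1))\rho^{-3/4}\tau\le\tau_{t+1}$. This completes the induction.

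Finally, Eqs.~(\ref{base}) and (\ref{inv}) give
\[
E^*-E(\hat u)=O(|w_t-w^*|^2)+O(\delta_t)=O(r^{5/2})\,\rho^{-t},
\]
which is at most $\rho^{-t}$ for small $\zeta$.
\end{proof}

The experimenter need not know $\zeta_0$. Given a budget of $R$ rounds, let $\zeta$ tend to zero so slowly that the survey and the initialization take $o(R)$ rounds. Then on every regular landscape the error $\varepsilon_R$ satisfies
\begin{equation}
\limsup_{R\to\infty}\varepsilon_R^{1/R}\le1/\rho
\qquad\text{whenever } m(\rho)\le m .
\label{rate}
\end{equation}
For fixed $k\ge1$ and $p$, Eq.~(\ref{cost}) allows
\begin{equation}
\rho=\frac mk\left(1-O(m^{-1/4})\right).
\label{gain}
\end{equation}
The leading term does not depend on the number of variables, the number of phases, the curvature of the boundaries, or the angles at which they meet. If $p=0$ and $m\ge k$, every $\rho<\lfloor m/k\rfloor+1$ is allowed. If $k=0$, every $\rho$ is allowed once $m\ge L$. Smaller libraries, down to $m=1$, still give exponential convergence, because one tracking round can be spread over several libraries.

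The proof also tolerates bounded measurement errors. Errors of size $\omega\le\zeta$ leave Steps 1--3 unchanged, and they leave Step 4 unchanged as long as $\tau_t\ge\omega$. At fixed $\zeta$, tracking therefore reaches an error $O(\omega^{4/3})$. If $p=0$, there is no such floor.

We next show that the gain (\ref{gain}) cannot be improved by more than a constant factor.

\begin{theorem}
\label{lower}
For every $k\ge1$ and $p\ge0$, there is a distribution on regular landscapes with these values of $k$ and $p$ such that every protocol satisfies
\begin{equation}
\Pr(\varepsilon\le\varepsilon_0)\le\binom{m+k}{k}^{R}\,\frac{\varepsilon_0^k}{k!}
\qquad(0<\varepsilon_0<1).
\label{lb}
\end{equation}
This holds even if each measurement also reveals the phase of the sample.
\end{theorem}

\begin{proof}
Let $\Omega$ be the cube of points $(s,w)\in[-1,1]^{k+p}$, and choose $\theta$ uniformly in $[-1/2,1/2]^k$. Assign each sample to the phase $0,1,\dots,k$ with the largest score among
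\[
0,\quad\theta_1-s_1,\quad\dots,\quad\theta_k-s_k .
\]
Set $E=-\sum_js_j-|w|^2$ in phase $0$, and $E=-k-j$ in phase $j\ge1$. This landscape is regular, with $u^*=(\theta,0)$ and $\Gamma=1$. The phase and position of a sample determine its value.

Fix the random numbers of the protocol and a library of $m$ samples. Ties between scores occur only for a null set of $\theta$, which we discard. Suppose that $\theta$ and $\theta'$ produce different assignments $A$ and $A'$ with the same number of samples in each phase. Because these numbers agree, the total score of $A$ minus that of $A'$ does not depend on $\theta$. Yet it is positive at $\theta$ and negative at $\theta'$, a contradiction.

An assignment is therefore determined by its $k+1$ occupation numbers, and a round has at most $\binom{m+k}{k}$ outcomes. (This count is known for tropical hyperplane arrangements \cite{DS,DJS}.) After $R$ rounds, the protocol has at most $\binom{m+k}{k}^R$ possible outputs.

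An output $(s,w)$ has error at most $\varepsilon_0$ only if all $\theta_j\le s_j$ and $\sum_j(s_j-\theta_j)\le\varepsilon_0$. These $\theta$ form a simplex of volume $\varepsilon_0^k/k!$. Summing over the outputs and averaging over the random numbers gives Eq.~(\ref{lb}).
\end{proof}

By the Borel--Cantelli lemma, Eq.~(\ref{rate}) fails almost surely on this family, for every protocol, if $\rho$ exceeds
\begin{equation}
\binom{m+k}{k}^{1/k}\le\mathrm e\left(\frac mk+1\right).
\label{ceiling}
\end{equation}
For large libraries, tracking is thus within a factor of $\mathrm e$ of the best possible gain. For $k=1$, the left side of Eq.~(\ref{ceiling}) equals $m+1$, and tracking is asymptotically optimal.

A protocol designed for the Random Phase Volume Model might exploit its polynomials and its Voronoi geometry. Even so, the gain can grow only linearly with the library size.

\begin{theorem}
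\label{modellower}
In the Random Phase Volume Model, for every $\kappa>0$ there is $c_\kappa>0$ such that, for all $m$ and $R$ and every protocol,
\[
\Pr\left(k\ge1\ \text{and}\ \varepsilon\le c_\kappa(2m+1)^{-R}\right)\le\kappa .
\]
\end{theorem}

\begin{proof}
Use orthonormal coordinates in the plane of compositions. If $k\ge1$, some boundary through $u^*$ separates a site $x_\alpha$ of the best cell from another site $x_{\alpha'}$ of the same family. The optimal composition is equidistant from these distinct sites, so it differs from $x_{\alpha'}$ in some coordinate $i$. Let $y$ be that coordinate of $x_{\alpha'}$.

By Eq.~(\ref{growth}), there is a finite $K$, depending only on the realization, such that every point $(\hat x,\hat z)$ with error at most $\varepsilon_0\le1/K$ satisfies
\begin{equation}
|\hat x_i-y|\ge1/K,\qquad
0\le|\hat x-x_{\alpha'}|^2-|\hat x-x_\alpha|^2\le K\varepsilon_0 .
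\label{slab}
\end{equation}
Enlarge $K$ so that it also bounds the conditional density of $y$, given all the other parameters, at the realized value. We can then fix a nonrandom $K$ that serves for all realizations with $k\ge1$, apart from a set of probability $\kappa/2$.

Now fix a triple $(\alpha,\alpha',i)$, the random numbers of the protocol, and all parameters except $y$. In particular, the polynomials are fixed as functions of $x$ and $z$. For a given sample, the values of $y$ for which $x_{\alpha'}$ is the nearest site of its family form an interval. The measurement takes one value on this interval and one value off it. A round therefore cuts the $y$ axis into at most $2m+1$ intervals with constant outcomes. After $R$ rounds, there are at most $(2m+1)^R$ intervals, apart from endpoints, and the output is constant on each.

For a fixed output, the middle expression in the second condition of Eq.~(\ref{slab}) is $(y-\hat x_i)^2$ plus a constant. Its slope has magnitude at least $2/K$ on each of the two half-lines allowed by the first condition. Equation (\ref{slab}) thus holds on a set of length at most $K^2\varepsilon_0$. If there are $J$ possible triples, the probability that $k\ge1$ and $\varepsilon\le\varepsilon_0$ is at most
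\[
\kappa/2+JK^3\varepsilon_0(2m+1)^R .
\]
Take $c_\kappa=\min\{1/K,\ \kappa/(2JK^3)\}$.
\end{proof}

Setting $R=1$ shows that, when $k\ge1$, every one-pass design with $M$ samples has an error of order at least $1/M$, however its data are analyzed. The Monte Carlo protocols of Ref.~\cite{FD} are also limited to a power law.

\begin{proposition}
\label{mc}
Fix a regular realization of the model. Run Monte Carlo, Monte Carlo with swaps of the non-composition variables, or parallel tempering. Allow any temperatures, and let the random displacements be uniform with fixed sizes. There is a constant $C$ such that, for small $\varepsilon_0$, the best of $M$ initial or proposed samples satisfies
\[
\Pr(\varepsilon\le\varepsilon_0)\le CM\varepsilon_0^{(d-1+k)/2}.
\]
\end{proposition}

\begin{proof}
Swaps and tempering exchanges create no new composition. Each new composition is either an initial uniform draw or a random displacement, so its density given the past is bounded by a constant. By Eq.~(\ref{growth}), a composition that permits error at most $\varepsilon_0$ lies within $O(\varepsilon_0)$ of $k$ independent hyperplanes and within $O(\varepsilon_0^{1/2})$ of the optimal composition. These compositions occupy a volume $O(\varepsilon_0^{k+(d-1-k)/2})$. A union bound completes the proof.
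\end{proof}

With $M=mR$ samples, the Monte Carlo error is therefore of order at least $M^{-2/(d-1+k)}$. At the same cost, Proposition \ref{generic} and Eq.~(\ref{rate}) show that the tracking error is almost surely at most $\rho^{-(1-o(1))M/m}$.

In the model, with exact measurements, the non-composition variables can also be removed from the survey. Measure each composition of the grid at two fixed values of $z$. By Eq.~(\ref{model}), the difference depends only on $\gamma$, and it almost surely distinguishes the values of $\gamma$. For each $\gamma$ encountered, $\binom{b+q}{q}$ further measurements at one composition determine $Q_\gamma$ up to a constant. This yields $\max_zE(x,z)$ at every grid composition.

For small $\zeta$, the best of these compositions lies in the best cell, so the maximizer of its $Q_\gamma$ is exactly the optimal $z^*$. Since Eq.~(\ref{model}) is separable, $E(\cdot,z^*)$ is a regular landscape on the simplex, with the same $k$ and with $k+p\le d-1$. We apply the protocol to this landscape. If there are $N_z$ sites in the second family, the whole survey costs $O(\zeta^{-(d-1)})+N_z\binom{b+q}{q}$ samples, and the cost of tracking is independent of $b$.

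Reference \cite{FD} used libraries of $m=1000$ samples with $d\le5$. For $\rho=100$, Eq.~(\ref{cost}) gives
\[
\begin{array}{c|ccccc}
(k,p)&(0,4)&(1,3)&(2,2)&(3,1)&(4,0)\\ \hline
m(100)&15&740&962&870&400
\end{array}
\]
and smaller values of $k$ or $p$ cost less. After start-up, such libraries therefore gain two decimal digits of the figure of merit per round, for any $b$. When $k\ge1$, Theorem \ref{modellower} shows that no protocol can sustain more than $\log_{10}2001\approx3.3$ digits per round.

\section{Conclusion}

Tracking the phase boundaries replaces the power-law convergence of Monte Carlo library design by exponential convergence. On regular landscapes and for large libraries, the best gain per round lies between $(1-o(1))m/k$ and $\mathrm e(m/k+1)$. It is set by the library size and by the number of boundaries that meet at the optimum. On the Random Phase Volume Model with $k\ge1$, it lies between $(1-o(1))m/k$ and $2m+1$. This answers the scaling question of Ref.~\cite{Deem} in the limit of many rounds.

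These are statements about rates. The start-up cost is finite but depends on the landscape, and the grid required by our proof is far finer than one would use in practice. We have run no simulations, and we make no claim about performance at the particular budget of $10^5$ samples used in Ref.~\cite{FD}. The protocol also seeks one optimum, whereas Monte Carlo supplies a varied set of candidates. A cheaper survey, and the exact constant in the gain for $k\ge2$, remain to be found.

\begin{thebibliography}{99}
\bibitem{FD} M. Falcioni and M. W. Deem, Phys. Rev. E \textbf{61}, 5948 (2000).
\bibitem{Deem} M. W. Deem, \emph{A statistical mechanical approach to combinatorial chemistry}, arXiv:cond-mat/0009243, Sec.~II\,I.
\bibitem{WO} Y. K. Wakabayashi and T. Otsuka, arXiv:2608.26016.
\bibitem{Tian} Y. Tian \emph{et al.}, \emph{Boundary exploration for Bayesian optimization with unknown physical constraints}, arXiv:2402.07692.
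\bibitem{dF} N. de Freitas, A. Smola, and M. Zoghi, arXiv:1206.6457.
\bibitem{Munos} R. Munos, in \emph{Advances in Neural Information Processing Systems 24} (2011).
\bibitem{BGV} P. L. Bartlett, V. Gabillon, and M. Valko, in \emph{Proceedings of the 30th International Conference on Algorithmic Learning Theory} (2019).
\bibitem{LS} Z. Li and J. Scarlett, arXiv:2110.07788.
\bibitem{Loginov} T. Loginov, D. Dvinskikh, N. Tupitsa, O. Osmanov, Y. Dorn, and A. Gasnikov, arXiv:2610.05517.
\bibitem{VC} L. N. Vicente and A. L. Cust\'odio, Math. Program. \textbf{133}, 299 (2012).
\bibitem{ABB} C. Audet, P.-Y. Bouchet, and L. Bourdin, arXiv:2211.09947 and arXiv:2401.07097.
\bibitem{HYD} T. B. Hashimoto, S. Yadlowsky, and J. C. Duchi, arXiv:1804.03761.
\bibitem{GM} P. W. Goldberg and F. J. Marmolejo-Coss\'{\i}o, arXiv:1807.06170.
\bibitem{GalM} S. Gal and W. L. Miranker, J. Combin. Theory Ser. A \textbf{23}, 1 (1977).
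\bibitem{AW} M. Avriel and D. J. Wilde, Management Sci. \textbf{12}, 722 (1966).
\bibitem{KM} R. M. Karp and W. L. Miranker, J. Combin. Theory \textbf{4}, 19 (1968).
\bibitem{CSV} A. R. Conn, K. Scheinberg, and L. N. Vicente, \emph{Introduction to Derivative-Free Optimization} (SIAM, Philadelphia, 2009).
\bibitem{Lewis} A. S. Lewis, SIAM J. Optim. \textbf{13}, 702 (2002).
\bibitem{MS} R. Mifflin and C. Sagastiz\'abal, Math. Program. \textbf{104}, 583 (2005).
\bibitem{SR} J. E. Spingarn and R. T. Rockafellar, Math. Oper. Res. \textbf{4}, 425 (1979).
\bibitem{DS} M. Develin and B. Sturmfels, Doc. Math. \textbf{9}, 1 (2004).
\bibitem{DJS} A. Dochtermann, M. Joswig, and R. Sanyal, J. Algebra \textbf{356}, 304 (2012).
\end{thebibliography}

\end{document}
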